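\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\hd}{{}^{\star}}
\newcommand{\inn}{\mathbin{\lrcorner}}
\newcommand{\ir}[1]{{}^{(#1)}\!}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hS}{\hat\Sigma}
\newcommand{\tom}{\tilde\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\heps}{\hat\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Hamiltonian approach to black hole entropy:\\ Beyond the area law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In four-dimensional Poincar\'e gauge theory, the canonical entropy of vacuum black holes has so far been found proportional to the horizon area. We prove this law for all stationary black holes of the double duality type, for any Lagrangian and even if torsion is singular on the horizon. We then show that it fails in general. The quadratic theory admits exact, asymptotically flat rotating black holes, with torsion analytic across the bifurcate horizon, whose entropy is $A/4+\pi\sigma r_-/r_+$, where $\sigma$ is a curvature coupling. If torsion is only required to be regular on the future horizon, a parity-odd coupling can contribute as well.
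\end{abstract}

\section{Introduction}

Wald's description of black hole entropy as a Noether charge \cite{wald} was extended to Poincar\'e gauge theory (PG) \cite{reader,obukhov} by Blagojevi\'c and Cvetkovi\'c, who defined entropy through the horizon boundary term of the canonical gauge generator \cite{bc1}. They showed that the Kerr black hole has the same entropy as in general relativity (GR), both as a Riemannian solution of PG and as a teleparallel solution with torsion \cite{bc2}. Their later work covered Kerr-AdS black holes with torsion \cite{bc3}, parity-violating Lagrangians \cite{bc4,bc5}, and the Reissner-Nordstr\"om-like solution of Cembranos and Valcarcel \cite{cv,bc6}. In each of these cases, entropy is a constant multiple of the area $A$ and parity-odd couplings drop out, in contrast with three dimensions \cite{btz}. Refs.~\cite{bc2,bc6} ask why this happens and whether there are exceptions.

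The present paper answers both questions. First, a single identity for the boundary term yields the area law for every black hole that obeys the double duality condition, with no assumption on the form of its metric. All the vacuum Kerr and Kerr-AdS results just mentioned are special cases. Second, we construct rotating vacuum black holes of quadratic PG, with regular torsion, for which
\begin{equation}
S=\frac{A}{4}+\pi\sigma\,\frac{r_-}{r_+}\,. \label{main}
\end{equation}
Here $r_\pm$ are the roots of the horizon equation and $\sigma$ is a coupling constant. This entropy is not a function of the area. To our knowledge, it is the first such result for a rotating vacuum black hole in four-dimensional quadratic PG.

Several ingredients are known. The double duality ansatz and its reduction to Einstein's equations are reviewed in Refs.~\cite{obukhov,mielke}, and the Noether charges of topological terms were studied in Ref.~\cite{top}. Wald-type formulas with an independent connection, for fields smooth on a bifurcate horizon, are given in Ref.~\cite{prabhu}. We also use Yasskin's embedding of Maxwell fields into Yang-Mills theory \cite{yasskin}. For earlier PG solutions outside the double duality class see Refs.~\cite{opz,cv}, and for a Kerr-Newman solution with torsion in a decoupling limit see Ref.~\cite{bgv}. The step that leads to \eqref{main} is the observation that smoothness of torsion ties the charge of the Lorentz connection to the surface gravity.

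Section \ref{s2} recalls the canonical definition of entropy, and section \ref{s3} derives the area law. Section \ref{s4} puts the Kerr-Newman geometry into a convenient form. Section \ref{s5} contains the new black holes and their thermodynamics. Section \ref{s6} gives a second exception to the area law, in a model with a single scalar torsion mode, and section \ref{s7} discusses the results.

We follow the conventions of Ref.~\cite{bc2}: $b^i$ is the tetrad, $h_i$ the dual frame, $\eta_{ij}=(1,-1,-1,-1)$, $\hd1=\heps=b^0b^1b^2b^3$, $\varepsilon_{0123}=1$, $16\pi a_0=1$, and wedge signs are omitted. For forms with two antisymmetric Lorentz indices we write
\[
X\cdot Y:=\tfrac12X^{ij}Y_{ij}\,,\qquad \hat X_{ij}:=\tfrac12\varepsilon_{ijmn}X^{mn}\,.
\]
We set $\Sigma^{ij}:=b^ib^j$, so that $\hd\Sigma=\hS$. A tilde marks Riemannian quantities, and $K:=\omega-\tom$ is the contortion.

\section{General formalism}\label{s2}

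The field strengths of PG are the torsion $T^i=db^i+\omega^i{}_kb^k$ and the curvature $R^{ij}=d\omega^{ij}+\omega^i{}_k\omega^{kj}$, denoted by $\bR$ when indices are suppressed. The parity-even quadratic Lagrangian is
\begin{equation}
L_G=-\hd(a_0R+2\Lambda)+T^i\sum_{n=1}^3\hd\big(a_n\ir nT_i\big)
+\frac12R^{ij}\sum_{n=1}^6\hd\big(b_n\ir nR_{ij}\big)\,, \label{LG}
\end{equation}
where $\ir nT_i$ and $\ir nR_{ij}$ are the irreducible parts \cite{bc1}. The latter satisfy \cite{obukhov}
\begin{equation}
\hd\ir n\bR=\ir n\hat\bR\quad(n=1,3,5,6)\,,\qquad
\hd\ir n\bR=-\ir n\hat\bR\quad(n=2,4)\,. \label{dual}
\end{equation}
The general arguments of sections \ref{s2} and \ref{s3} apply to any Lorentz invariant 4-form $L_G(b^i,T^i,R^{ij})$, whatever its parity or degree. The covariant momenta $H_i$ and $\bH=(H_{ij})$ are defined by $\delta L_G=\delta b^iE_i+\delta T^iH_i+\delta\bR\cdot\bH$. The vacuum field equations are
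\begin{equation}
\nabla H_i+E_i=0\,,\qquad \nabla H_{ij}+b_jH_i-b_iH_j=0\,. \label{fe}
\end{equation}

Let $\xi$ be a vector field that preserves the metric and the torsion, and put $\xi^i:=\xi\inn b^i$. The tensor
\[
\omega_\xi^{ij}:=\tilde\nabla^j\xi^i+\xi\inn K^{ij}
\]
equals $\xi\inn\omega^{ij}$ in any frame invariant under $\xi$. The invariance of the fields gives
\begin{equation}
\xi\inn T^i=\omega_\xi{}^i{}_jb^j-\nabla\xi^i\,,\qquad \xi\inn\bR=-\nabla\omega_\xi\,. \label{inv}
\end{equation}
For a variation within a smooth family of solutions, the boundary term of Refs.~\cite{bc1,bc2} is the integral over a closed surface
\begin{equation}
\delta\Gamma[\xi]=\oint\delta B\,,\qquad
\delta B:=\xi^i\delta H_i+\delta b^i(\xi\inn H_i)+\omega_\xi\cdot\delta\bH+\delta\omega\cdot(\xi\inn\bH)\,. \label{dB}
\end{equation}
In an invariant frame, and with the vector field $\xi$ held fixed,
\begin{equation}
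\delta B=\delta W-\xi\inn\Theta\,,\qquad
W:=\xi^iH_i+(\xi\inn\omega)\cdot\bH\,,\qquad
\Theta:=\delta b^iH_i+\delta\omega\cdot\bH\,, \label{WT}
\end{equation}
where $W$ is the Noether charge and $\Theta$ the symplectic potential. We shall use two properties.
\begin{itemize}
\item[a1)] If the variation solves the linearized field equations, $\delta B$ is closed \cite{wald}. Hence $\delta\Gamma$ is the same on all surfaces enclosing the black hole, and $\delta\Gamma_\infty=\delta\Gamma_H$.
\item[a2)] Adding a gauge transformation to the variation does not change $\delta\Gamma$. Indeed, its parameter can be cut off so as to vanish near another enclosing surface, and then a1) applies.
\end{itemize}
By a2), $\delta\Gamma_H$ may be computed in coordinates and frames that keep the horizon fixed and regular throughout the family. No restriction on the variation of the surface gravity $\kappa$ is needed. For the horizon generator $\xi$, entropy is defined by
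\begin{equation}
\delta\Gamma_H[\xi]=T\delta S\,,\qquad T:=\kappa/2\pi\,, \label{defS}
\end{equation}
and is determined up to an additive constant. Horizons are assumed to be nondegenerate Killing horizons with compact sections $S_H$.

Suppose that the metric and the torsion are smooth at the bifurcation surface, where $\xi=0$, and take $b^0,b^1$ normal to it. The only nonzero component of $\omega_\xi$ there is $\omega_\xi^{01}=-\kappa$, so \eqref{dB} gives the known formula \cite{prabhu}
\begin{equation}
S=-2\pi\oint_{S_H}H_{01}\,. \label{wald}
\end{equation}
This smoothness fails for the standard Kerr-AdS solutions with torsion, which require a different argument.

\section{Origin of the area law}\label{s3}

\subsection{Reduction of the boundary term}

Consider the Lagrangians
\begin{subequations}
\begin{align}
L_E&:=-\hd R+T^i\,\hd\big(\ir1T_i-2\ir2T_i-\tfrac12\ir3T_i\big)\,,\\
L_{NY}&:=T^iT_i-2\bR\cdot\Sigma\,,\\
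L_{top}&:=\tfrac12\bR\cdot(\gamma\hat\bR+\bar\gamma\bR)\,.
\end{align}
\end{subequations}
The last two are the Nieh-Yan form and a combination of the Euler and Pontryagin forms. The first obeys the standard identity \cite{hmmn}
\begin{equation}
L_E=-2(\bR-K^2)\cdot\hS=-\hd\tilde R-2d(K\cdot\hS)\,,\qquad (K^2)^{ij}:=K^i{}_kK^{kj}\,. \label{LE}
\end{equation}
Thus none of them contributes to the second equation in \eqref{fe}.

The momenta of $L_E$ are $H_i=2\hat K_{ij}b^j$ and $\bH=-2\hS$. Using
\[
\delta(K\cdot\hS)=\delta K\cdot\hS+\hat K_{ij}\delta b^ib^j\,,\qquad
\xi\inn(K\cdot\hS)=(\xi\inn K)\cdot\hS-\hat K_{ij}\xi^ib^j\,,
\]
one finds
\[
\Theta=-2\delta\tom\cdot\hS-2\delta(K\cdot\hS)\,,\qquad
W=-2(\xi\inn\tom)\cdot\hS-2\xi\inn(K\cdot\hS)\,.
\]
The contortion cancels in \eqref{WT}, leaving the boundary term of the Hilbert Lagrangian $-\hd\tilde R$:
\begin{equation}
\delta B_E=\delta B_{GR}:=-2\big[\tom_\xi\cdot\delta\hS+\delta\tom\cdot(\xi\inn\hS)\big]\,. \label{BE}
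\end{equation}

For $L_{NY}$ we have $H_i=2T_i$ and $\bH=-2\Sigma$, so that
\[
\delta B_{NY}=2\xi^i\delta T_i+2\delta b^i(\xi\inn T_i)-2\omega_\xi^{ij}\delta b_ib_j-2\delta\omega^{ij}\xi_ib_j\,.
\]
Inserting $\delta T_i=\nabla\delta b_i+\delta\omega_{ij}b^j$ and \eqref{inv} gives $\delta B_{NY}=2d(\xi^i\delta b_i)$. For $L_{top}$, the relations $\delta\bR=\nabla\delta\omega$ and \eqref{inv} give $\delta B_{top}=d[\omega_\xi\cdot(\gamma\delta\hat\omega+\bar\gamma\delta\omega)]$. Both are derivatives of globally defined 1-forms and integrate to zero.

Now split an arbitrary Lagrangian as
\begin{equation}
L_G=cL_E+\bar cL_{NY}+L_{top}+L'\,, \label{split}
\end{equation}
with any constants $c,\bar c,\gamma,\bar\gamma$, and let primes refer to $L'$. On every closed surface,
\begin{equation}
\delta\Gamma=c\oint\delta B_{GR}+\oint\delta B'\,. \label{master}
\end{equation}

The first integral can be evaluated on any section of the future horizon. For all members of the family, choose a smooth frame in which $b^-:=b^0-b^1$ has zero pullback to the horizon. There $\tom_\xi$ consists of the boost $\tom_\xi^{01}=-\kappa$ and a null rotation that fixes $\xi$. In \eqref{BE}, the null rotation multiplies $\delta(b^-b^2)$ and $\delta(b^-b^3)$, whose pullbacks vanish. The second term of \eqref{BE} involves only the variations of $\tom^{-2}$ and $\tom^{-3}$. Their pullbacks describe the expansion and shear of the horizon, and are zero for every member. Therefore
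\begin{equation}
\oint_{S_H}\delta B_{GR}=2\kappa\,\delta\oint_{S_H}b^2b^3=2\kappa\,\delta A\,. \label{GRH}
\end{equation}

\subsection{Double duality solutions}

Suppose that a connected family of solutions satisfies the double duality condition
\begin{equation}
\bH=-2c\,\hS-2\bar c\,\Sigma+\gamma\hat\bR+\bar\gamma\bR\,,\qquad c\ne0\,, \label{dd}
\end{equation}
with the same constants for all members. With these constants in \eqref{split}, $\bH'=0$, and the second field equation becomes $b_iH'_j=b_jH'_i$. Contracting with $h^i$ gives $H'_j=-b_j\chi$, where $\chi:=h^i\inn H'_i$. A second contraction gives $\chi=-3\chi$. Hence $H'_i=0$, and $\delta B'=0$.

Write $L'=f\heps$, where $f$ is a function of the frame components of the field strengths. Since the momenta of $L'$ vanish, the solutions take values at critical points of $f$. So $f$ is constant over spacetime and along the family, and $L'$ enters the first field equation as a cosmological term. The metrics are therefore Einstein metrics, and a1) and a2) apply to $\delta B_{GR}$ by itself. Equations \eqref{master} and \eqref{GRH} then give our first result.
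\begin{itemize}
\item[b1)] For any PG Lagrangian and any family of stationary vacuum black holes obeying \eqref{dd}, the boundary term is $16\pi c$ times that of GR. In particular,
\begin{equation}
E=16\pi c\,E_{GR}\,,\qquad J=16\pi c\,J_{GR}\,,\qquad S=16\pi c\,\frac A4\,. \label{area}
\end{equation}
The constants $\bar c,\gamma,\bar\gamma$ do not contribute. The metric must be regular on the future horizon, but torsion need only be smooth outside it.
\end{itemize}

\subsection{Known solutions}

The earlier results follow by reading off $c$ with the help of \eqref{dual}. In the first two cases below, the parity-odd terms of the general quadratic Lagrangian \cite{bc4} only affect $\bar c$ and $\bar\gamma$.

For any Riemannian Einstein space, $\bR=\ir1\bR+\lambda\Sigma$. Then \eqref{dd} holds with $\gamma=2b_1$ and $c=a_0+\lambda(b_1-b_6)$, in agreement with Refs.~\cite{bc1,bc2}.

For the Kerr-AdS solutions with torsion \cite{kads}, $\bR=\ir4\bR+\lambda\Sigma$. Then \eqref{dd} holds with $\gamma=-2b_4$ and $c=a_0-\lambda(b_4+b_6)$. The field equations set this equal to $a_1$, and \eqref{area} reproduces the charges and entropy of Refs.~\cite{bc3,bc4}. Formula \eqref{wald} would give the coefficient $a_0-\lambda b_6$ instead, so b1) is not a consequence of it.

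The solution of Chen et al.~\cite{chen} obeys \eqref{dd} with $c=a_0$. Its boundary term has the GR value in spite of its torsion singularity on the horizon.

In the teleparallel equivalent of GR with $\omega=0$, the last two terms of \eqref{dB} vanish for every invariant tetrad, and $\delta B=a_0\delta B_E$. The identity \eqref{BE} thus extends the teleparallel result of Ref.~\cite{bc2} to all invariant tetrads and all stationary black holes.

\section{Tetrad form of Kerr-Newman geometry}\label{s4}

To find exceptions to the area law, we must leave the class \eqref{dd}. Introduce
\begin{gather*}
u:=dt+a\sin^2\theta\,d\varphi\,,\qquad w:=a\,dt+(r^2+a^2)d\varphi\,,\qquad \rho^2:=r^2+a^2\cos^2\theta\,,\\
\Delta:=r^2-2mr+a^2+Z=(r-r_+)(r-r_-)\,,\qquad N^2:=\Delta/\rho^2\,,
\end{gather*}
where $Z$ is real, of either sign, and $r_+>\max(r_-,0)$. The Kerr-Newman tetrad is
\begin{equation}
b^0=Nu\,,\qquad b^1=\frac{dr}N\,,\qquad b^2=\rho\,d\theta\,,\qquad b^3=\frac{\sin\theta}\rho\,w\,. \label{tetrad}
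\end{equation}
Near either pole it is turned into a smooth frame by a rotation through $\pm\varphi$, which does not depend on the parameters. The horizon $r=r_+$ is generated by $\xi=\partial_t-\Omega_+\partial_\varphi$, and
\begin{equation}
\Omega_+=\frac a{r_+^2+a^2}\,,\qquad \kappa=\frac{r_+-m}{r_+^2+a^2}\,,\qquad A=4\pi(r_+^2+a^2)\,.
\end{equation}

The two 1-forms
\begin{equation}
\alpha:=\frac r{\rho^2}\,u\,,\qquad \beta:=\frac{\cos\theta}{\rho^2}\,w
\end{equation}
are Maxwell potentials. With $X+iY:=(r-ia\cos\theta)^{-2}$, one has
\begin{equation}
d\alpha=Xb^0b^1+Yb^2b^3\,,\qquad d\beta=\hd d\alpha=Yb^0b^1-Xb^2b^3\,. \label{max}
\end{equation}
Their fluxes through a sphere are $\oint d\alpha=0$ and $\oint d\beta=-4\pi$. We use the following standard facts \cite{carter}. For the Lagrangian $-\hd\tilde R-2F\,\hd F$, the stress tensor of $F=p_1d\alpha+p_2d\beta$ is $p_1^2+p_2^2$ times that of $d\alpha$, and Einstein's equations reduce to $Z=p_1^2+p_2^2$. The metric, $r$, $\cos\theta$ and $d\alpha$ extend analytically through the axis and the bifurcate horizon $r=r_+$. The Einstein tensor is linear in $Z$ and the extension only needs $r_+$ to be a simple root, so negative $Z$ causes no difficulty.

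To display the regularity of the connection, define $v:=d\ln\rho$ and $y:=d\arctan(a\cos\theta/r)$. Their nonzero frame components are
\[
v_1=\frac{rN}{\rho^2}\,,\quad v_2=-\frac{a^2\sin\theta\cos\theta}{\rho^3}\,,\quad
y_1=-\frac{aN\cos\theta}{\rho^2}\,,\quad y_2=-\frac{ar\sin\theta}{\rho^3}\,.
\]
The tensor
\begin{equation}
M^{ij}:=b^iv^j-b^jv^i+\varepsilon^{ij}{}_{mn}b^my^n \label{M}
\end{equation}
is analytic on the extension for $r>0$. Explicitly,
\begin{align*}
M^{01}&=-v_1b^0-y_2b^3\,,& M^{02}&=-v_2b^0+y_1b^3\,,& M^{03}&=y_2b^1-y_1b^2\,,\\
M^{23}&=-y_1b^0+v_2b^3\,,& M^{12}&=-v_2b^1+v_1b^2\,,& M^{13}&=y_2b^0+v_1b^3\,.
\end{align*}
The exterior derivatives of \eqref{tetrad} are
\begin{align*}
db^0&=-(\partial_rN)b^0b^1-v_2b^0b^2-2y_1b^2b^3\,,& db^1&=-v_2b^1b^2\,,\\
db^3&=-2y_2b^0b^1+v_1b^1b^3+\frac{(r^2+a^2)\cot\theta}{\rho^3}b^2b^3\,,& db^2&=v_1b^1b^2\,.
\end{align*}
Substitution into $db^i+\tom^i{}_kb^k=0$ shows that
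\begin{equation}
\tom^{01}=-\frac{r-m}{\rho^2}\,u-M^{01}\,,\qquad \tom^{23}=\beta-M^{23}\,,\qquad \tom^{Ac}=M^{Ac}\,, \label{LC}
\end{equation}
where $A=0,1$ and $c=2,3$. For $Z=0$, this is the connection (3.7) of Ref.~\cite{bc2}.

\section{Kerr-Newman black hole with torsion}\label{s5}

\subsection{The solution}

Consider the quadratic Lagrangian
\begin{equation}
L_G=a_0L_E+L'\,,\qquad L':=-2a_0\,\bR\cdot\hd\big(\sigma\bR+\bar\sigma\hat\bR\big)\,, \label{LYM}
\end{equation}
where $\sigma$ is parity even and $\bar\sigma$ parity odd, and put $s:=\sigma+i\bar\sigma$. The momenta of $L'$ are $H'_i=0$ and $\bH'=-4a_0\hd(\sigma\bR+\bar\sigma\hat\bR)$. By \eqref{LE}, the field equations are $\nabla\bH'=0$ and Einstein's equations with the stress tensor of $L'$.

In the frame \eqref{tetrad}, take the connection
\begin{equation}
\omega^{Ac}=0\,,\qquad \cA:=\omega^{01}+i\omega^{23}=-Q\alpha+i\beta+k\,\frac{dr}\Delta\,,\qquad
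k:=r_+-m-Qr_+\,, \label{conn}
\end{equation}
with $Q$ a complex constant. The boost and the rotation in \eqref{conn} commute, so the only curvature components are
\begin{equation}
\cF:=R^{01}+iR^{23}=-Q\,d\alpha+i\,d\beta\,,\qquad \hd\cF=-Q\,d\beta-i\,d\alpha\,. \label{F}
\end{equation}
The equation $\nabla\bH'=0$ follows from $d\,\hd\cF=0$. For forms having only $01$ and $23$ components,
\begin{equation}
X\cdot(\sigma Y+\bar\sigma\hat Y)=-\re\big[s\,(X^{01}+iX^{23})(Y^{01}+iY^{23})\big]\,. \label{pair}
\end{equation}
The stress tensor is therefore that of $2a_0\re(s\,\cF\,\hd\cF)$. The stress tensor identity of section \ref{s4} is polynomial in $p_1,p_2$, so it holds for $p_1=-Q$, $p_2=i$. Einstein's equations thus reduce to
\begin{equation}
Z=\re\big[s(1-Q^2)\big]\,. \label{Z}
\end{equation}
We obtain a family of exact vacuum solutions, parametrized by $r_+$, $a$ and $Q$.

The same fields solve a wider class of theories. By \eqref{dual}, the Lagrangian \eqref{LG} with
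\begin{equation}
\Lambda=0\,,\quad (a_1,a_2,a_3)=a_0\big(1,-2,-\tfrac12\big)\,,\quad b_1=b_3=b_6\,,\quad b_2=b_4 \label{coupl}
\end{equation}
and arbitrary $b_5$ is equal to \eqref{LYM} with
\begin{equation}
\sigma=-\frac{b_1+b_2}{4a_0}\,,\qquad \bar\sigma=0\,, \label{sigma}
\end{equation}
plus the terms $\tfrac12(b_1-b_2)\bR\cdot\hat\bR+(b_5-b_1)\ir5\bR\cdot\hd\ir5\bR$. The first of these is topological. The second is the square of the antisymmetric Ricci tensor, which vanishes because \eqref{max} and \eqref{F} make the Ricci tensor diagonal. Neither term affects the field equations or $\delta\Gamma$.

\subsection{Regularity of torsion}

Subtracting \eqref{LC} from \eqref{conn} gives the contortion:
\begin{subequations}\label{K}
\begin{align}
K^{Ac}&=-M^{Ac}\,,\\
K^{01}+iK^{23}&=M^{01}+iM^{23}+\frac{(1-Q)(r-r_+)\,u+k\,\bar u}{\rho^2}\,,
\end{align}
\end{subequations}
where $\bar u:=u+\rho^2dr/\Delta$. The form $\beta$, which is singular on the axis, has cancelled. This is what fixes its coefficient in \eqref{conn}. Torsion is nonzero and decays as $1/r$, and curvature decays as $1/r^2$.

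By \eqref{max}, $b^0b^1=\rho^4(X\,d\alpha+Y\,\hd d\alpha)$ is analytic on the extension. So is the splitting of the tangent space into the $01$ and $23$ planes. Hence the terms of \eqref{K} containing $M$ are analytic.

Next, the 1-form $Nb^0$ is obtained by contracting $dr=Nb^1$ with the bivector $b^0b^1$. It is therefore analytic, and so is
\[
(r-r_+)\,u=\frac{\rho^2}{r-r_-}\,Nb^0
\]
for $r>\max(r_-,0)$.

Finally, in ingoing coordinates, $d\bar t=dt+(r^2+a^2)dr/\Delta$ and $d\bar\varphi=d\varphi-a\,dr/\Delta$, one has $\bar u=d\bar t+a\sin^2\theta\,d\bar\varphi$. This is analytic across the future horizon. On that horizon,
\begin{equation}
\xi\inn\cA=-\Phi\,,\qquad \Phi:=\frac{Qr_+}{r_+^2+a^2}\,,\qquad
\xi\inn(K^{01}+iK^{23})=\frac k{r_+^2+a^2}=\kappa-\Phi\,. \label{Phi}
\end{equation}
The last expression is a scalar, constant along the generators. If $K$ is continuous at the bifurcation sphere, where $\xi=0$, this constant must vanish. We conclude:
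\begin{itemize}
\item[b2)] The torsion of \eqref{conn} is analytic in the exterior, including the axis, and across the future horizon. It extends analytically through the bifurcation sphere if and only if $k=0$, that is, $\Phi=\kappa$.
\end{itemize}

For $k=0$, the charge is real and is no longer a free parameter:
\begin{equation}
Q=q\,,\qquad q:=1-\frac m{r_+}=\frac12\Big(1-\frac{r_-}{r_+}\Big)\,. \label{q}
\end{equation}
Since $r_+r_-=a^2+Z$, equation \eqref{Z} becomes
\begin{equation}
(1-2q)r_+^2-a^2-\sigma(1-q^2)=0\,. \label{root}
\end{equation}
The left-hand side is at most quadratic in $q$. It equals $r_+^2-a^2-\sigma$ at $q=0$ and $-r_+^2-a^2$ at $q=1$. Whenever $r_+^2>a^2+\sigma$, there is thus exactly one root in $0<q<1$. This root is simple, hence analytic in $(r_+,a)$, and it gives $m=(1-q)r_+>0$ and $\kappa>0$.

\subsection{Asymptotic charges}

We apply \eqref{master} with $c=a_0$, keeping $Q$ arbitrary for the moment. By \eqref{pair},
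\begin{equation}
\delta B'=4a_0\re\Big\{s\big[(\xi\inn\cA)\,\delta\hd\cF+\delta\cA\,(\xi\inn\hd\cF)\big]\Big\}\,. \label{Bp}
\end{equation}
On a large sphere of constant $t$ and $r$, the coordinate components behave as
\begin{gather*}
\partial_t\inn\cA=O(r^{-1})\,,\qquad \partial_\varphi\inn\cA=i\cos\theta+O(r^{-1})\,,\qquad \delta\cA=O(r^{-1})\,,\\
\delta\hd\cF=\delta Q\sin\theta\,d\theta d\varphi+O(r^{-1})\,,\qquad \xi\inn\hd\cF=O(1)\,.
\end{gather*}
The only term of \eqref{Bp} with a nonzero limit is proportional to $\cos\theta\sin\theta\,d\theta d\varphi$, and its integral vanishes. What remains is $a_0\oint\delta B_{GR}$, which yields the ADM charges of the Kerr-Newman metric:
\begin{equation}
E:=\Gamma_\infty[\partial_t]=m\,,\qquad J:=\Gamma_\infty[\partial_\varphi]=ma\,. \label{EJ}
\end{equation}

\subsection{Entropy and the first law}

On the future horizon we use the coordinates $(\bar t,r-r_+,\theta,\bar\varphi)$ and the regular frame obtained by the boost $b^0\pm b^1\to N^{\mp1}(b^0\pm b^1)$. The boost changes $\cA$ by a closed form annihilated by $\xi$, so \eqref{Phi} and \eqref{Bp} remain valid.

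By \eqref{max}, $\hd\cF$ is a combination of $b^0b^1=\bar u\,dr$ and $b^2b^3$. Since $\xi^2=\xi^3=0$ on the horizon, the pullback of $\xi\inn\hd\cF$ vanishes. With $\oint\hd\cF=4\pi Q$ and \eqref{GRH}, we obtain
\begin{equation}
\delta\Gamma_H=\frac\kappa{8\pi}\,\delta A-\re(s\,\Phi\,\delta Q)\,. \label{GH}
\end{equation}

The first law can now be verified independently of a1). Varying $2mr_+=r_+^2+a^2+Z$ gives
\begin{equation}
\delta m-\Omega_+\delta(ma)=\frac\kappa{8\pi}\,\delta A+\frac{r_+\,\delta Z}{2(r_+^2+a^2)}\,. \label{id}
\end{equation}
By \eqref{Z}, $\delta Z=-2\re(sQ\,\delta Q)$. The right-hand sides of \eqref{GH} and \eqref{id} therefore coincide, and $\delta\Gamma_\infty=\delta\Gamma_H$.

When torsion is smooth on the bifurcate horizon, $\Phi=\kappa$ and $Q=q$. The whole of \eqref{GH} is then proportional to the temperature:
\begin{equation}
\delta\Gamma_H=T\,\delta\Big(\frac A4-2\pi\sigma q\Big)\,. \label{TdS}
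\end{equation}
Formula \eqref{wald} gives the same answer. Indeed, for the Lagrangian \eqref{LYM}, $\oint H_{01}=-2a_0A+16\pi a_0\sigma q$.

In terms of the area, \eqref{root} reads $2(1-q)r_+^2=A/4\pi+\sigma(1-q^2)$. So $A$ and $q$ determine $r_+$, and $q$ cannot stay constant when $r_+$ and $a$ vary at fixed area. Inserting \eqref{q} into \eqref{TdS} and dropping a constant, we arrive at the main result.
\begin{itemize}
\item[b3)] Consider the theory \eqref{LYM}, or the theory \eqref{LG} with the couplings \eqref{coupl} and $\sigma$ given by \eqref{sigma}. For every $r_+>0$ and $a$ with $r_+^2>a^2+\sigma$, it has an asymptotically flat vacuum black hole whose torsion is nonzero and analytic for $r>\max(r_-,0)$, including the axis and the bifurcation sphere. These black holes satisfy $\delta E-\Omega_+\delta J=T\delta S$ with
\[
E=m\,,\qquad J=ma\,,\qquad S=\frac A4+\pi\sigma\,\frac{r_-}{r_+}\,.
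\]
For $\sigma\ne0$, $S$ is not a function of $A$.
\end{itemize}
For small coupling, $S=A/4+\pi\sigma a^2/r_+^2+O(\sigma^2)$. For $\sigma=0$, the metric is exactly Kerr, while torsion and curvature remain nonzero.

\subsection{Contribution of the parity-odd coupling}

The coupling $\bar\sigma$ is absent from b3) because smoothness makes $Q$ real. Let us now require regularity only on the future horizon, so that $Q$ is free. With $q$ still defined by $q=1-m/r_+$, equations \eqref{GH} and \eqref{id} give
\begin{equation}
\frac{\delta\Gamma_H}T=\frac{\delta A}4+\frac{\pi\,\delta Z}q\,,\qquad
q=\frac12\Big(1-\frac{a^2+Z}{r_+^2}\Big)\,. \label{oneform}
\end{equation}
As a 1-form on the space of parameters $(r_+,a,Q)$, this has the exterior derivative $-\pi q^{-2}dq\wedge dZ$, which is nonzero whenever $a\,s\,Q\ne0$. No function $S$ satisfies \eqref{defS} on the full family. The extra term must there be read as a work term, as in the static case of Ref.~\cite{bc6}.

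An entropy does exist if the complex ratio $\nu:=\Phi/\kappa$ is held fixed. By \eqref{Phi}, this is the boundary condition $\xi\inn(K^{01}+iK^{23})=(1-\nu)\kappa$ on the horizon. It gives $Q=\nu q$ and
\[
(1-2q)r_+^2=a^2+\sigma-q^2\re(s\nu^2)\,,
\]
which defines a two-parameter family, for instance for $0<q<1/2$ and large enough $a$. Since $\delta Z=-2\re(s\nu^2)\,q\,\delta q$, equation \eqref{oneform} can be integrated.
\begin{itemize}
\item[b4)] On each family with fixed $\nu$, the entropy is
\begin{equation}
S=\frac A4+\pi\big(\sigma\re\nu^2-\bar\sigma\im\nu^2\big)\frac{r_-}{r_+}\,.
\end{equation}
The parity-odd coupling contributes whenever $\im\nu^2\ne0$. The case $\nu=1$ is b3).
\end{itemize}

\section{Black hole with a scalar torsion mode}\label{s6}

The Yang-Mills term in \eqref{LYM} has indefinite energy, since the Lorentz group is noncompact. The failure of the area law does not depend on this feature. Consider \eqref{LG} with the torsion couplings of \eqref{coupl}, $\Lambda=-3a_0/\ell^2$, $b_6=a_0\ell^2$, and all other $b_n$ zero:
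\begin{equation}
L_G=a_0\Big[L_E+\Big(\frac6{\ell^2}+\frac{\ell^2}{24}R^2\Big)\heps\Big]\,. \label{LR2}
\end{equation}
Where $R>0$, the last term can be replaced by $\psi^2R-6\psi^4/\ell^2$, with an auxiliary field whose equation is $\psi^2=\ell^2R/12$. Then $\bH=-2a_0(1-\psi^2)\hS$, and the connection equation reads $\nabla(\psi^2\hS)=0$. Its solution is the Riemannian connection of the tetrad $\psi b^i$, with torsion $T^i=-(d\ln\psi)\,b^i$.

Eliminating $\omega$ and dropping a divergence leaves
\begin{equation}
L_G=a_0\Big[-(1-\psi^2)\tilde R+6(\partial\psi)^2+\frac6{\ell^2}(1-\psi^4)\Big]\heps\,.
\end{equation}
This is GR with a conformally coupled scalar whose kinetic term has the normal sign. Up to the signature convention, it is the Lagrangian (A.2) of Mart\'inez, Troncoso and Zanelli \cite{mtz}, with $\psi=\sqrt{4\pi/3}\,\Psi$. Their solution (A.3), (A.4) is
\begin{equation}
ds^2=N^2dt^2-\frac{dr^2}{N^2}-r^2dl^2\,,\qquad
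N^2=\frac{r^2}{\ell^2}-\Big(1+\frac\mu r\Big)^2\,,\qquad \psi=\frac\mu{r+\mu}\,,
\end{equation}
where $dl^2$ is the metric of a compact surface of curvature $-1$ and area $A_0$. We take $\mu>0$.

It follows that this metric, with $T^i=dr\,b^i/(r+\mu)$, is a vacuum solution of \eqref{LR2}. Its torsion is smooth on the bifurcate horizon. The torsion is purely vectorial, and the curvature satisfies $R^{ij}b_j=0$. Hence $\ir1T^i$, $\ir3T^i$, $\ir2\bR$, $\ir3\bR$ and $\ir5\bR$ vanish, and the couplings $a_1,a_3,b_2,b_3,b_5$ can be changed freely.

On the horizon, $r_+^2=\ell(r_++\mu)$, $\psi=1-\ell/r_+$ and $A=A_0r_+^2$. Formula \eqref{wald} gives
\begin{equation}
S=(1-\psi^2)\frac A4=\frac\ell2\sqrt{A_0A}-\frac{\ell^2A_0}4\,.
\end{equation}
With $T=(2r_+-\ell)/2\pi\ell^2$, one finds $T\delta S=\delta(A_0\mu/4\pi)$. These values agree with the mass and the Einstein-frame entropy of Ref.~\cite{mtz}. The scalar has previously been treated as an external matter field in theories with torsion \cite{scalar}. Here it is a torsion mode, and the result is a vacuum PG black hole whose entropy grows as $\sqrt A$.

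\section{Concluding remarks}\label{s7}

We have identified a mechanism behind the area law in PG and shown that the law is not universal.

Case A: For double duality solutions, torsion enters the boundary term only through exact forms. Energy, angular momentum and entropy are then a common multiple of their GR values. This explains the agreement found in Ref.~\cite{bc2}, and the absence of parity-odd contributions in Refs.~\cite{bc4,bc5}.

Case B: Outside that class, the Lorentz connection can carry a charge of its own. For the rotating solutions of section \ref{s5}, smoothness of torsion sets the potential of this charge equal to the surface gravity. What would be a work term in Einstein-Yang-Mills theory thereby becomes part of the entropy. The result depends on the inner root $r_-$, as it does for the three-dimensional black hole with torsion \cite{btz}.

The examples have limitations. They require relations among the couplings, and we have not studied their stability. In vacuum, the action \eqref{LYM} is invariant under independent Lorentz rotations of the tetrad and the connection, so it determines torsion only up to such rotations. Stationary rotations leave $\Phi$, $Q$ and the entropy unchanged. The parity-odd contribution in b4) requires torsion that is singular at the bifurcation sphere. The model of section \ref{s6} has no ghost, but its black hole is static and has a hyperbolic horizon. Whether a ghost-free PG model admits an asymptotically flat exception to the area law is not settled here.

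\end{document}
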